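\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=3cm,a4paper]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\I}{\mathcal I}
\newcommand{\cN}{\mathcal N}
\newcommand{\ep}{\varepsilon}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\norm}[1]{\|#1\|}

\begin{document}

\title[3D cubic NLS with random data]{A short proof of almost sure well-posedness and scattering for the 3D cubic nonlinear Schr\"odinger equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Shen, Soffer and Wu proved that the defocusing cubic Schr\"odinger equation on $\R^3$ almost surely has a global scattering solution, with Duhamel term in $H^1$, when the datum is the Wiener randomization of a radial $f\in H^s$ with $s>\frac{17}{40}$. We give a short proof of this theorem, valid for all $s>\frac25$. It rests on the linear Strichartz and local smoothing estimates and on the interaction Morawetz inequality, and it needs neither atomic spaces nor bilinear estimates. The idea is to exchange the spatial decay of the random free wave for derivatives on the nonlinear part of the solution. A separate short argument recovers their local results, including the endpoint $s=\frac16$.
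\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper concerns the defocusing cubic nonlinear Schr\"odinger equation (NLS)
\begin{equation}\label{eq:nls}
i\partial_tu+\Delta u=|u|^2u,\qquad u(0)=u_0,\qquad (t,x)\in\R\times\R^3.
\end{equation}
Smooth solutions conserve the mass $\norm{u}_{L^2}^2$ and the energy
\[
E(u)=\frac12\int_{\R^3}|\nabla u|^2\,dx+\frac14\int_{\R^3}|u|^4\,dx.
\]
The symmetry $u\mapsto\lambda u(\lambda^2t,\lambda x)$ preserves the $\dot H^{1/2}$ norm of the datum, so the critical regularity is $s=\frac12$.

We begin with the deterministic theory. Scattering in $H^1$ is due to Ginibre and Velo \cite{GV}. Colliander, Keel, Staffilani, Takaoka and Tao \cite{CKSTT} introduced the interaction Morawetz inequality and obtained scattering for $s>\frac45$. The full range $s>\frac12$ was reached by Dodson \cite{Dod} for radial data, and recently by Su and Zhao \cite{SZ} for general data. For $s<\frac12$ the problem is ill-posed \cite{CCT}.

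Since the work of Bourgain \cite{Bou96} and of Burq and Tzvetkov \cite{BT}, it has been known that random data can behave well below the critical regularity. For \eqref{eq:nls}, B\'enyi, Oh and Pocovnicu \cite{BOP15,BOP19} developed the local and small data theory. Large data scattering for randomized radial data was first obtained for four-dimensional energy-critical equations, by Dodson, L\"uhrmann and Mendelson \cite{DLM20,DLM19} and by Killip, Murphy and Visan \cite{KMV}. These works use the following randomization.

\begin{defn}[Wiener randomization]
Fix $\psi\in C_0^\infty(\R^3)$ supported in $[-1,1]^3$, with $0\le\psi\le1$ and $\sum_{k\in\Z^3}\psi(\xi-k)=1$. Let $\square_k$ be the Fourier multiplier with symbol $\psi(\xi-k)$. Let $(g_k)_{k\in\Z^3}$ be independent, mean-zero complex Gaussian variables with uniformly bounded variances on a probability space $\Omega$. We set
\[
f^\omega=\sum_{k\in\Z^3}g_k(\omega)\square_kf.
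\]
\end{defn}

Two large data results are known for \eqref{eq:nls} with $u_0=f^\omega$ and radial $f\in H^s$, $s<\frac12$. Camps \cite{Cam} used the $I$-method to prove scattering for $s>\frac37$, with the Duhamel term in $H^\sigma$ for $\frac67<\sigma<2s$. Independently, Shen, Soffer and Wu \cite{SSW} proved scattering for $s>\frac{17}{40}$, with the Duhamel term in $H^1$. They also proved a local theorem without symmetry. We give shorter proofs of both theorems of \cite{SSW}. The global one is our main concern, and its proof does not depend on the local one.

\subsection{Almost sure local well-posedness}

\begin{thm}[Local well-posedness]\label{thm:local}
Let $f\in H^s(\R^3)$ and $u_0=f^\omega$. For almost every $\omega$ the following hold.
\begin{enumerate}
\item If $s\ge\frac16$, then \eqref{eq:nls} has a solution on some interval $[0,T]$, $T>0$, with $u-e^{it\Delta}f^\omega\in C([0,T];H^{1/2})$.
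\item If $s>\frac13$, then \eqref{eq:nls} has a solution on some interval $[0,T]$, $T>0$, with $u-e^{it\Delta}f^\omega\in C([0,T];H^1)$.
\end{enumerate}
\end{thm}

The proof in \cite{SSW} uses the spaces $U^p$, $V^p$ and Candy's bilinear restriction estimates \cite{Can}. Casteras, F\"oldes and Uraltsev \cite{CFU} later obtained related bilinear gains from directional norms, and local solutions for every $s>0$ from higher order expansions. We use only the classical $L^2_{t,x}$ bilinear estimate. Applied to unit cubes inside a second moment, it shows that the product of two random waves loses no derivative at the lower frequency.

\subsection{Almost sure scattering}

\begin{thm}[Global well-posedness and scattering]\label{thm:global}
Let $s>\frac25$, let $f\in H^s(\R^3)$ be radial, and let $u_0=f^\omega$. For almost every $\omega$, there is a unique solution $u$ of \eqref{eq:nls} on $\R$ such that
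\[
u-e^{it\Delta}f^\omega\in C(\R;H^1(\R^3)).
\]
Moreover, there are $u_\pm\in H^1(\R^3)$ with
\[
\lim_{t\to\pm\infty}\norm{u(t)-e^{it\Delta}f^\omega-e^{it\Delta}u_\pm}_{H^1}=0.
\]
\end{thm}

This contains the range $\frac{17}{40}<s\le\frac12$ of \cite{SSW}. We do not claim that $\frac25$ is sharp.

\subsubsection{Sketch of the proof of Theorem \ref{thm:global}}\

$\bullet$ \textbf{High-low frequency decomposition.}
We keep the framework of \cite{SSW}, which builds on \cite{Bou98,CO}. Write $u=v+w$ with $v=e^{it\Delta}P_{>N}f^\omega$, and let $R=N^{1-s}$. The goal is to propagate $E(w)\lesssim R^2$. Under this hypothesis, the interaction Morawetz inequality gives $\norm{u}_{L^4_{t,x}}^4\lesssim R$.

$\bullet$ \textbf{A weighted estimate with a gain of half a derivative.}
The dyadic pieces of $v$ satisfy
\[
\norm{\jb{x}^{1/4}v_K}_{L^2_tL^\infty_x}\lesssim K^{-s-\frac12+\ep}.
\]
Gains of this type go back to \cite{DLM19}, and weighted bounds appear in \cite{KMV,DLM19}. We derive this one by averaging a pointwise bound from \cite{KMV} over spheres. This replaces the oscillatory integrals and mismatch estimates of \cite{SSW}.

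$\bullet$ \textbf{Global space-time bounds.}
We need only two further bounds: one for $u$ in $L^2_tL^\infty_x$, and a local smoothing bound for $\nabla w$. Both come from one elementary statement, Lemma \ref{lem:long}, with the nonlinearity placed in $L^1_tL^2_x$.

$\bullet$ \textbf{Energy bound.}
The difficult part of the energy increment has the form $\iint u^2\,\nabla w\cdot\nabla v_K$, and $\nabla v_K$ is short of $\frac12-s$ derivatives. In \cite{SSW} they are recovered by bilinear estimates. This requires control of $w$ in $U^2$-based spaces, built up through the regularities $0$, $\frac12$ and $1$.

Instead, we move the weight $\jb{x}^{1/4}$ from $v_K$ to $\nabla w$, where local smoothing converts it into derivatives. Dodson \cite{Dod} paired weights with local smoothing in a similar spirit for deterministic radial solutions. The resulting estimate, Lemma \ref{lem:key}, closes the energy bound. Tested against a free wave, it also gives continuity in $H^1$ and scattering, so no local theory for rough data is needed.

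\subsection{Organization of the paper}
Section \ref{sec:pre} collects the standard tools, and Section \ref{sec:str} contains the almost sure linear estimates. Theorem \ref{thm:local} is proved in Section \ref{sec:lwp} and Theorem \ref{thm:global} in Section \ref{sec:gwp}. A reader interested only in scattering may skip Section \ref{sec:lwp} and the bilinear estimates \eqref{eq:bil} and \eqref{eq:as3}.

\section{Preliminary}\label{sec:pre}

\subsection{Notation}
We write $\jb{x}=(1+|x|^2)^{1/2}$, $\jb{h,h'}=\operatorname{Re}\int h\cdot\overline{h'}\,dx$ and $H^\infty=\bigcap_mH^m$. Put
\[
F(u)=|u|^2u,\qquad B(u)h=2|u|^2h+u^2\overline h,
\]
so that $\nabla F(u)=B(u)\nabla u$. We also set
\[
\Phi[G](t)=\int_0^te^{-it'\Delta}G(t')\,dt',\qquad \I G(t)=-ie^{it\Delta}\Phi[G](t).
\]
A solution of \eqref{eq:nls} is a function satisfying $u=e^{it\Delta}u_0+\I F(u)$. For $u_0\in H^\infty$ there is a global solution, which conserves mass and lies in $C^1(\R;H^m)$ for every $m$; see \cite{Caz}.

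The letters $K,L,M,N,n$ denote numbers in $\{1,2,4,\dots\}$. Fix a real radial $\phi\in C_0^\infty(\R^3)$, equal to $1$ on $|\xi|\le1$ and supported in $|\xi|\le2$. Let $P_{\le K}$ have symbol $\phi(\xi/K)$, with the convention $P_{\le1/2}=0$. Let $P_K=P_{\le K}-P_{\le K/2}$ and $P_{>K}=1-P_{\le K}$. We abbreviate $h_K=P_Kh$, and similarly $h_{\le K}$ and $h_{>K}$. The spectrum of a function is the support of its spatial Fourier transform.

Since $\jb{x}\lesssim\jb{K(x-y)}\jb{y}$, the operators $P_{\le K}$ are uniformly bounded for the norm $\norm{\jb{x}^{1/4}\cdot}_{L^\infty}$. For the same reason, the usual proof of Bernstein's inequality gives
\begin{equation}\label{eq:bern}
\norm{\jb{x}^{1/4}\nabla^jh_K}_{L^\infty}\lesssim K^{j+3/r}\norm{\jb{x}^{1/4}h_K}_{L^r},\qquad j=0,1,\quad 2\le r\le\infty.
\end{equation}

\subsection{Useful lemmas}
A pair $(q,r)$ is admissible if $2\le q\le\infty$ and $\frac2q+\frac3r=\frac32$. We quote three linear estimates on $\R\times\R^3$.

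\begin{lem}[Linear estimates]\label{lem:lin}
For admissible $(q,r)$ we have the Strichartz estimates \cite{KT}
\begin{equation}\label{eq:str}
\norm{e^{it\Delta}\varphi}_{L^q_tL^r_x}\lesssim\norm{\varphi}_{L^2},\qquad
\norm{\I G}_{L^\infty_tL^2_x}\lesssim\norm{G}_{L^2_tL^{6/5}_x}.
\end{equation}
For $a>\frac12$ we have the local smoothing estimate \cite{CS,KPV}
\begin{equation}\label{eq:ls}
\norm{\jb{x}^{-a}e^{it\Delta}\varphi}_{L^2_{t,x}}\lesssim_a\norm{|\nabla|^{-1/2}\varphi}_{L^2}.
\end{equation}
For all $K,M$ we have the bilinear estimate \cite{Bou98}, \cite[Theorem 4.18]{KV}
\begin{equation}\label{eq:bil}
\norm{(e^{it\Delta}\varphi_K)(e^{it\Delta}\varphi'_M)}_{L^2_{t,x}}\lesssim MK^{-1/2}\norm{\varphi_K}_{L^2}\norm{\varphi'_M}_{L^2}.
\end{equation}
\end{lem}

Estimate \eqref{eq:bil} is usually stated for homogeneous dyadic pieces with $M\le K$. The form above follows by summing over the frequencies below $1$, and by exchanging the factors when $M>K$.

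The next lemma uses the familiar device of adding up linear estimates over short time intervals, as in \cite{KTz}.

\begin{lem}[Estimates on long intervals]\label{lem:long}
Let $I$ be a compact interval, and let $h\in C(I;L^2)$ satisfy $(i\partial_t+\Delta)h=G\in L^1_tL^2_x$. Set
\[
\Lambda_K=\norm{h_K}_{L^\infty_tL^2_x}\big(\norm{h_K}_{L^\infty_tL^2_x}+\norm{G_K}_{L^1_tL^2_x}\big).
\]
Then, with constants independent of $I$,
\[
\norm{h_K}_{L^2_tL^\infty_x}^2\lesssim K\Lambda_K\quad(K\ge1),\qquad
\norm{\jb{x}^{-1}h_K}_{L^2_{t,x}}^2\lesssim K^{-1}\Lambda_K\quad(K\ge2).
\]
\end{lem}

\begin{proof}
We may assume that $\alpha=\norm{h_K}_{L^\infty_tL^2_x}>0$. Cut $I$ into at most $1+\alpha^{-1}\norm{G_K}_{L^1_tL^2_x}$ intervals, on each of which the $L^1_tL^2_x$ norm of $G_K$ is at most $\alpha$. On one such interval, apply Duhamel's formula and Minkowski's inequality. The $L^2_tL^6_x$ Strichartz estimate and Bernstein's inequality give $\norm{h_K}_{L^2_tL^\infty_x}\lesssim K^{1/2}\alpha$. For $K\ge2$, \eqref{eq:ls} gives $\norm{\jb{x}^{-1}h_K}_{L^2_{t,x}}\lesssim K^{-1/2}\alpha$. Now square and sum over the intervals.
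\end{proof}

We also need the standard forced version of the interaction Morawetz inequality.

\begin{lem}[Interaction Morawetz]\label{lem:mor}
Let $I$ be a compact interval, and let $w\in C^1(I;H^\infty)$ satisfy $(i\partial_t+\Delta)w=F(w)+e$. Then
\[
\norm{w}_{L^4_{t,x}}^4\lesssim\norm{w}_{L^\infty_tL^2_x}^2\norm{\nabla w}_{L^\infty_tL^2_x}\big(\norm{w}_{L^\infty_tL^2_x}+\norm{e}_{L^1_tL^2_x}\big).
\]
\end{lem}

\begin{proof}
Consider the real quartic form
\[
\mathcal M(h)=\iint|h(y)|^2\,\frac{x-y}{|x-y|}\cdot\operatorname{Im}(\overline h\nabla h)(x)\,dx\,dy.
\]
It satisfies $|\mathcal M(h)|\le\norm{h}_{L^2}^3\norm{\nabla h}_{L^2}$. By \cite[Section 2]{CKSTT}, smooth solutions of \eqref{eq:nls} obey $\frac{d}{dt}\mathcal M(u)\ge c\norm{u}_{L^4}^4$ with an absolute $c>0$. At $t=0$, this says that the differential of $\mathcal M$ satisfies
\[
\mathcal M'(h)\big(i\Delta h-iF(h)\big)\ge c\norm{h}_{L^4}^4,\qquad h\in H^\infty.
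\]
Moreover,
\[
|\mathcal M'(h)\eta|\lesssim\norm{h}_{L^2}^2\norm{\nabla h}_{L^2}\norm{\eta}_{L^2}.
\]
This is immediate except for the term containing $\nabla\eta$. In that term, integrate by parts in $x$, and use $\nabla_x\cdot\frac{x-y}{|x-y|}=\frac2{|x-y|}$ and Hardy's inequality. Since $\partial_tw=i\Delta w-iF(w)-ie$, the lemma follows by integrating $\frac d{dt}\mathcal M(w)$ over $I$.
\end{proof}

\subsection{Probabilistic theory}
Define $Sh(x)=\big(\sum_k|\square_kh(x)|^2\big)^{1/2}$. The following lemma is essentially \cite[Lemma 2.8]{KMV}.

\begin{lem}\label{lem:square}
For $h\in L^2$,
\begin{equation}\label{eq:square}
Sh(x)^2\lesssim\int\jb{x-y}^{-10}|h(y)|^2\,dy.
\end{equation}
For $f\in L^2$, $2\le q,r<\infty$ and $a\ge0$,
\begin{equation}\label{eq:khin}
\E\norm{\jb{x}^ae^{it\Delta}P_Kf^\omega}_{L^q_tL^r_x}^2\lesssim_{q,r}\norm{\jb{x}^aS(e^{it\Delta}f_K)}_{L^q_tL^r_x}^2.
\end{equation}
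\end{lem}

\begin{proof}
We have $\square_kh(x)=\int e^{ik\cdot y}\check\psi(y)h(x-y)\,dy$. Tile $\R^3$ by cubes $C_j$ of side $2\pi$. Parseval's identity on each cube gives
\[
Sh(x)\lesssim\sum_j\norm{\check\psi(y)h(x-y)}_{L^2_y(C_j)}.
\]
The Cauchy--Schwarz inequality and the rapid decay of $\check\psi$ now give \eqref{eq:square}.

For \eqref{eq:khin}, take $p=\max\{q,r\}$ and bound the second moment by the $p$-th. Move the $L^p(\Omega)$ norm inside by Minkowski's inequality, and use the Gaussian bound $\norm{\sum_kc_kg_k}_{L^p(\Omega)}\lesssim_p\norm{c}_{\ell^2}$.
\end{proof}

\section{Almost sure Strichartz estimates}\label{sec:str}

In this section $s>0$, $f\in H^s$ and $v=e^{it\Delta}f^\omega$. Space-time norms are taken over $\R\times\R^3$. The constants in almost sure bounds may depend on $\omega$, $f$ and $\ep$, but not on the frequencies.

\subsection{Non-radial data}

\begin{lem}\label{lem:as}
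Almost surely, $f^\omega\in H^s$ and, for every $\ep>0$,
\begin{gather}
\sum_KK^{2s}\big(\norm{v_K}_{L^3_tL^6_x}^2+\norm{v_K}_{L^4_tL^6_x}^2\big)<\infty,\label{eq:as1}\\
\norm{v_K}_{L^2_tL^\infty_x}+\norm{v_K}_{L^\infty_{t,x}}\lesssim K^{-s+\ep},\label{eq:as2}\\
\norm{v_Kv_M}_{L^2_{t,x}}\lesssim K^{-s-\frac12}M^{-s}\qquad\text{for }M\le K/32.\label{eq:as3}
\end{gather}
In particular, $v\in L^4_tL^6_x$ and $\sup_t\norm{v(t)}_{L^4}<\infty$.
\end{lem}

\begin{proof}
By independence, $\E\norm{f^\omega}_{H^s}^2\lesssim\norm{f}_{H^s}^2$. Let $2\le q,r<\infty$ satisfy $\frac2q+\frac3r\le\frac32$, and choose $r_0\le r$ with $(q,r_0)$ admissible. By \eqref{eq:square} and Young's inequality, $\norm{Sh}_{L^r}\lesssim\norm{h}_{L^{r_0}}$. Hence \eqref{eq:khin} and \eqref{eq:str} give
\[
\E\sum_KK^{2s}\norm{v_K}_{L^q_tL^r_x}^2\lesssim\norm{f}_{H^s}^2.
\]
This contains \eqref{eq:as1}. The space-time Fourier transform of $v_K$ is supported in $|\xi|\le2K$, $|\tau|\le4K^2$. Bernstein's inequality therefore gives
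\[
\norm{v_K}_{L^2_tL^\infty_x}\lesssim K^{3/p}\norm{v_K}_{L^2_tL^p_x},\qquad
\norm{v_K}_{L^\infty_{t,x}}\lesssim K^{5/p}\norm{v_K}_{L^p_{t,x}}.
\]
Taking all integers $p\ge6$ proves \eqref{eq:as2}. Thus $v$ is bounded, and $\sup_t\norm{v(t)}_{L^4}<\infty$ follows by interpolation with $L^2$.

Now let $M\le K/32$. If $\square_kf_K\ne0$ and $\square_lf_M\ne0$, then $|k|-|l|\ge K/4$. So $v_K$ and $v_M$ involve disjoint sets of Gaussians, and
\[
\E\norm{v_Kv_M}_{L^2_{t,x}}^2\lesssim\sum_{k,l}\norm{(e^{it\Delta}\square_kf_K)(e^{it\Delta}\square_lf_M)}_{L^2_{t,x}}^2
\lesssim K^{-1}\norm{f_K}_{L^2}^2\norm{f_M}_{L^2}^2.
\]
In the last step we applied \eqref{eq:bil} after a Galilean transformation that moves the frequency $l$ to the origin. The two spectra then lie in $|\xi|\ge K/8$ and $|\xi|\le2$. Multiplying by $K^{2s+1}M^{2s}$ and summing proves \eqref{eq:as3}.
\end{proof}

\subsection{Radial data}

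\begin{prop}\label{prop:rad}
If $f$ is radial, then almost surely, for every $\ep>0$,
\[
\norm{\jb{x}^{1/4}v_K}_{L^2_tL^\infty_x}\lesssim K^{-s-\frac12+\ep},\qquad K\ge2.
\]
\end{prop}

\begin{proof}
Let $\kappa(x,y)$ be the mean of $\jb{x-y'}^{-9}$ over the sphere $|y'|=|y|$. For radial $h$, \eqref{eq:square} gives
\[
\jb{x}^{1/2}Sh(x)^2\lesssim\int\jb{x-y}^{-9}\jb{y}^{1/2}|h(y)|^2\,dy=\int\kappa(x,y)\jb{y}^{1/2}|h(y)|^2\,dy.
\]
Clearly $\norm{\kappa(\cdot,y)}_{L^1}\lesssim1$. Also $\norm{\kappa(\cdot,y)}_{L^\infty}\lesssim\jb{y}^{-2}$, because $\kappa\le1$ and a sphere meets each unit ball in a set of area $O(1)$. Thus $\norm{\kappa(\cdot,y)}_{L^{r/2}}\lesssim\jb{y}^{-2+4/r}$, and Minkowski's inequality yields
\[
\norm{\jb{x}^{1/4}Sh}_{L^r}\lesssim\norm{\jb{x}^{-2/3}h}_{L^2},\qquad r\ge24.
\]
Apply this to the radial function $h=e^{it\Delta}f_K$. By \eqref{eq:khin} and \eqref{eq:ls},
\[
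\E\sum_{K\ge2}K^{2s+1}\norm{\jb{x}^{1/4}v_K}_{L^2_tL^r_x}^2\lesssim_r\norm{f}_{H^s}^2.
\]
The sum is therefore almost surely finite for all integers $r\ge24$, and \eqref{eq:bern} finishes the proof.
\end{proof}

\section{Local well-posedness}\label{sec:lwp}

\subsection{Reduction to the deterministic problem}
On $[0,T]\times\R^3$ define
\[
\norm{G}_{\cN^\sigma}=\Big(\sum_KK^{2\sigma}\norm{G_K}_{L^1_tL^2_x}^2\Big)^{1/2}.
\]
If $G\in\cN^\sigma$, then $\I G\in C([0,T];H^\sigma)$. Since we may always decrease $s$, Theorem \ref{thm:local} follows from Lemma \ref{lem:as} and the next two propositions.

\begin{prop}\label{prop:loc1}
Let either $s=\frac16$, $\sigma=\frac12$, or $\frac13<s<\frac12$, $\sigma=\frac56$. Suppose that $u_0\in H^s$ and that $v=e^{it\Delta}u_0$ satisfies \eqref{eq:as1}--\eqref{eq:as3}. Then \eqref{eq:nls} has a solution $u$ on some interval $[0,T]$, $T>0$, with $F(u)\in\cN^\sigma$.
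\end{prop}

\begin{prop}\label{prop:loc2}
In the second case, this solution satisfies $u-v\in C([0,T];H^1)$.
\end{prop}

In the proofs, constants may depend on $v$ but not on $T$.

\subsection{Proof of Proposition \ref{prop:loc1}}
We look for a fixed point of $G\mapsto F(v+\I G)$ in
\[
\mathcal B=\{G\in L^2_tL^{6/5}_x:\norm{G}_{\cN^\sigma}\le\delta\},\qquad 0<\delta<1.
\]
Following Kato \cite{Kat}, we give $\mathcal B$ the weaker metric of $L^2_tL^{6/5}_x$. It is complete by Fatou's lemma, since each $P_K$ maps $L^2_tL^{6/5}_x$ continuously to $L^1_tL^2_x$ on $[0,T]$.

Let $G\in\mathcal B$, $w=\I G$ and $u=v+w$. Each $w_M$ is a superposition of free waves, cut off in time, of total $L^2$ size $\norm{G_M}_{L^1_tL^2_x}\le\delta M^{-\sigma}$. By Minkowski's inequality, the estimates for free waves in Lemma \ref{lem:lin} apply to $w_M$ with this size. Together with the Bernstein and Littlewood--Paley inequalities, they give, for $6\le r\le\infty$,
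\begin{equation}\label{eq:wloc}
\begin{gathered}
\norm{w}_{L^4_tL^6_x}\lesssim\delta,\qquad
\norm{w_M}_{L^2_tL^r_x}\lesssim M^{\frac12-\frac3r}\norm{G_M}_{L^1_tL^2_x},\\
\norm{v_Kw_M}_{L^2_{t,x}}\lesssim\delta K^{-s-\frac12}M^{1-\sigma}.
\end{gathered}
\end{equation}
In particular $u\in L^\infty_tL^2_x\cap L^4_tL^6_x$, so $F(u)\in L^2_tL^{6/5}_x$. In this space we have Meyer's telescoping expansion \cite{Mey}
\[
F(u)=\sum_KD^K,\qquad D^K=F(u_{\le K})-F(u_{\le K/2}).
\]
Since $P_LD^K=0$ for $L>8K$, Schur's test gives $\norm{F(u)}_{\cN^\sigma}\lesssim\norm{K^\sigma D^K}_{\ell^2_KL^1_tL^2_x}$. Pointwise, $|D^K|\lesssim D^K_1+D^K_2+D^K_3$, where
\begin{gather*}
D^K_1=|w_K|\big(|u_{\le K}|^2+|u_{\le K/2}|^2\big),\\
D^K_2=|v_K|\Big(\sum_{M\le K}|v_M|\Big)^2,\qquad D^K_3=|v_K|\Big(\sum_{M\le K}|w_M|\Big)^2.
\end{gather*}
For the first term,
\[
\norm{D^K_1}_{L^1_tL^2_x}\lesssim\norm{w_K}_{L^2_tL^6_x}\norm{u}_{L^4_tL^6_x}^2\lesssim\norm{G_K}_{L^1_tL^2_x}\norm{u}_{L^4_tL^6_x}^2.
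\]
For the other two, we use the triangle inequality in $L^2_tL^4_x$ in the form
\[
\Big\||v_K|\Big(\sum_M|h_M|\Big)^2\Big\|_{L^1_tL^2_x}^{1/2}\le\sum_M\norm{v_Kh_M^2}_{L^1_tL^2_x}^{1/2}.
\]

Consider $D_2^K$. If $M\le K/32$, then \eqref{eq:as2} and \eqref{eq:as3} give
\[
\norm{v_Kv_M^2}_{L^1_tL^2_x}\le\norm{v_Kv_M}_{L^2_{t,x}}\norm{v_M}_{L^2_tL^\infty_x}\lesssim K^{-s-\frac12}M^{-s}.
\]
For the at most five remaining values of $M$, put each factor in $L^3_tL^6_x$. Hence
\[
K^\sigma\norm{D^K_2}_{L^1_tL^2_x}\lesssim K^{\sigma-s-\frac12}+K^{\sigma-2s}\norm{v_K}_{L^3_tL^6_x}.
\]
This is square summable by \eqref{eq:as1}, since $\sigma<s+\frac12$ and $\sigma\le3s$. By dominated convergence,
\[
\eta:=\norm{v}_{L^4_tL^6_x}+\norm{K^\sigma D^K_2}_{\ell^2_KL^1_tL^2_x}\to0\qquad\text{as }T\to0.
\]

For $D^K_3$, let $\frac12\le\theta\le1$ and define $r\in[6,\infty]$ by $\frac{2-\theta}r=\frac{1-\theta}2$. By H\"older's inequality, \eqref{eq:as2} and \eqref{eq:wloc},
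\begin{align*}
\norm{v_Kw_M^2}_{L^1_tL^2_x}&\le\norm{v_Kw_M}_{L^2_{t,x}}^\theta\norm{v_K}_{L^\infty_{t,x}}^{1-\theta}\norm{w_M}_{L^2_tL^r_x}^{2-\theta}\\
&\lesssim\delta^2K^{-s-\frac\theta2+\ep}M^{2\theta-\frac12-2\sigma}.
\end{align*}
Take $\theta=\frac7{10}$ when $\sigma=\frac12$, and $\theta=1$ when $\sigma=\frac56$. In both cases the power of $M$ is negative and $s+\frac\theta2>\sigma$. Choosing $\ep$ small, we get $\norm{K^\sigma D^K_3}_{\ell^2_KL^1_tL^2_x}\lesssim\delta^2$.

Altogether,
\[
\norm{F(v+\I G)}_{\cN^\sigma}\lesssim\delta(\delta+\eta)^2+\eta+\delta^2.
\]
For $G,G'\in\mathcal B$, H\"older's inequality and \eqref{eq:str} give
\[
\norm{F(v+\I G)-F(v+\I G')}_{L^2_tL^{6/5}_x}\lesssim(\delta+\eta)^2\norm{G-G'}_{L^2_tL^{6/5}_x}.
\]
Choose $\delta$ small, and then $T$ so small that $\eta\le\delta^2$. The map is then a contraction of $\mathcal B$. \qed

\subsection{Proof of Proposition \ref{prop:loc2}}
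We have $w=u-v=\sum_K\I D^K$, and each term lies in $C([0,T];H^1)$. It suffices to prove
\begin{equation}\label{eq:locgoal}
\norm{\I D^K}_{L^\infty_tH^1_x}\lesssim K^{\frac13-s}\log^3(2K).
\end{equation}
By the Cauchy--Schwarz inequality,
\[
|D^K|\lesssim\log(2K)\,|u_K|\sum_{M\le K}\big(|v_M|^2+|w_M|^2\big).
\]
Let $z=e^{it\Delta}\varphi$ with $\norm{\varphi}_{L^2}=1$. By duality, \eqref{eq:locgoal} will follow from
\[
L\iint|z_L||u_K|\big(|v_M|^2+|w_M|^2\big)\,dx\,dt\lesssim K^{\frac13-s},\qquad L\le8K,\quad M\le K.
\]

The function $u_K$ is a superposition of free waves of total size $O(K^{-s})$. So by \eqref{eq:bil}, the term with $w_M$ is at most
\[
L\norm{z_Lw_M}_{L^2_{t,x}}\norm{u_Kw_M}_{L^2_{t,x}}\lesssim L^{\frac12}M^{\frac16}\cdot K^{-s-\frac12}M^{\frac16}\lesssim K^{\frac13-s}.
\]
For the term with $v_M$, note that $\norm{v_M}_{L^2_tL^\infty_x}\lesssim M^{-1/3}$ by \eqref{eq:as2}. If $M>K/32$, put $z_L$ and $u_K$ in $L^\infty_tL^2_x$ to get the bound $K\cdot K^{-s}\cdot K^{-2/3}$. If $M\le K/32$, then \eqref{eq:as3} gives
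\[
\norm{u_Kv_M}_{L^2_{t,x}}\le\norm{v_Kv_M}_{L^2_{t,x}}+\norm{w_K}_{L^\infty_tL^2_x}\norm{v_M}_{L^2_tL^\infty_x}\lesssim K^{-\frac56}M^{-\frac13},
\]
while \eqref{eq:bil} gives $L\norm{z_Lv_M}_{L^2_{t,x}}\lesssim K^{1/2}M^{1-s}$. The product is $K^{-1/3}M^{2/3-s}\le K^{1/3-s}$. \qed

\section{Global well-posedness and scattering}\label{sec:gwp}

\subsection{Reduction to the deterministic problem}
Let $\frac25<s<\frac12$ and $\gamma=s+\frac12$, so that $\frac9{10}<\gamma<1$. Define
\[
\norm{u_0}_{Y^s}=\norm{u_0}_{H^s}+\sup_{t\in\R}\norm{e^{it\Delta}u_0}_{L^4}+\sup_{K\ge2}K^\gamma\norm{\jb{x}^{1/4}e^{it\Delta}P_Ku_0}_{L^2_tL^\infty_x(\R\times\R^3)}.
\]
The operators $P_{\le n}$ and $P_{>n}$ are bounded for this norm, uniformly in $n$.

\begin{prop}\label{prop:glob}
If $\norm{u_0}_{Y^s}<\infty$, then \eqref{eq:nls} has a unique solution on $\R$ with $u-e^{it\Delta}u_0\in C(\R;H^1)$. Moreover, $e^{-it\Delta}u(t)-u_0$ converges in $H^1$ as $t\to\pm\infty$.
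\end{prop}

\begin{proof}[Proof of Theorem \ref{thm:global}]
Given $s>\frac25$, choose $s'$ with $\frac25<s'<\min\{s,\frac12\}$. By Lemma \ref{lem:as} and Proposition \ref{prop:rad}, $\norm{f^\omega}_{Y^{s'}}<\infty$ almost surely. Now apply Proposition \ref{prop:glob} with $s'$ in place of $s$.
\end{proof}

\subsection{Global space-time estimates}\label{sec:st}
In this subsection and the next, $u$ is the global smooth solution with datum $u_0\in H^\infty$, and $\norm{u_0}_{Y^s}\le A$. Implicit constants depend only on $A$, $s$ and, where it appears, $\ep$. For $N\ge16$ to be chosen, set
\[
v=e^{it\Delta}P_{>N}u_0,\qquad w=u-v,\qquad R=N^{1-s}.
\]
Then
\[
(i\partial_t+\Delta)w=F(u)=F(w)+e,\qquad |e|\lesssim|v|\big(|u|^2+|w|^2\big).
\]
We have $v_K=0$ for $K<N$. By the definition of $Y^s$ and \eqref{eq:bern},
\begin{equation}\label{eq:v1}
\norm{\jb{x}^{1/4}\nabla^jv_K}_{L^2_tL^\infty_x}\lesssim K^{j-\gamma}\quad(j=0,1),\qquad\norm{v}_{L^2_tL^\infty_x}\lesssim N^{-\gamma}.
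\end{equation}
Also $\norm{v}_{L^\infty_t(L^2_x\cap L^4_x)}\lesssim1$, and $\norm{v}_{L^4_{t,x}}^2\le\norm{v}_{L^\infty_tL^2_x}\norm{v}_{L^2_tL^\infty_x}\lesssim1$.

Since $w(0)=P_{\le N}u_0$, we have $E(w(0))\le C_0R^2$ for some $C_0=C_0(A,s)\ge1$. Let $I\ni0$ be a compact interval on which
\begin{equation}\label{eq:boot}
E(w(t))\le2C_0R^2.
\end{equation}
All space-time norms are now taken over $I\times\R^3$. They are finite because $u$ is smooth. Conservation of mass and \eqref{eq:boot} give
\begin{equation}\label{eq:basic}
\norm{u}_{L^\infty_tL^2_x}+\norm{w}_{L^\infty_tL^2_x}\lesssim1,\qquad
\norm{w}_{L^\infty_tH^1_x}+\norm{w}_{L^\infty_tL^4_x}^2+\norm{u}_{L^\infty_tL^4_x}^2\lesssim R.
\end{equation}
Finally, put
\[
Q=1+\norm{u}_{L^2_tL^\infty_x},
\]
and note that $\norm{w}_{L^2_tL^\infty_x}\lesssim Q$.

\begin{lem}\label{lem:st}
Assume \eqref{eq:boot}. For all $K\ge1$, $\ep>0$ and $b\in\{|u|^2,u^2\}$,
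\begin{align}
\norm{u}_{L^4_{t,x}}^4&\lesssim R,\label{eq:L4}\\
\norm{P_{>K}b}_{L^2_{t,x}}&\lesssim K^{-1}RQ+K^{-\gamma},\label{eq:tail}\\
Q&\lesssim R^{\frac32+\ep},\label{eq:Q}\\
\norm{\jb{x}^{-1}\nabla w_{>K}}_{L^2_{t,x}}&\lesssim K^{-\gamma/2}RQ.\label{eq:smooth}
\end{align}
\end{lem}

\begin{proof}
\emph{Proof of \eqref{eq:L4}.} By \eqref{eq:v1}, $\norm{e}_{L^1_tL^2_x}\lesssim N^{-\gamma}(1+\norm{w}_{L^4_{t,x}}^2)$. Since $RN^{-\gamma}=N^{\frac12-2s}\le1$, Lemma \ref{lem:mor} gives
\[
\norm{w}_{L^4_{t,x}}^4\lesssim R+\norm{w}_{L^4_{t,x}}^2.
\]
Hence $\norm{w}_{L^4_{t,x}}^4\lesssim R$, and \eqref{eq:L4} follows.

\emph{Proof of \eqref{eq:tail}.} Let $\delta_yh=h-h(\cdot-y)$, so that
\begin{equation}\label{eq:diff}
P_{>K}h=\int K^3\check\phi(Ky)\,\delta_yh\,dy.
\end{equation}
By \eqref{eq:basic} and \eqref{eq:v1},
\[
\norm{\delta_yw}_{L^\infty_tL^2_x}\lesssim|y|R,\qquad
\norm{\delta_yv}_{L^2_tL^\infty_x}\lesssim\sum_M\min\{1,M|y|\}M^{-\gamma}\lesssim|y|^\gamma.
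\]
The function $U_y=|u|+|u(\cdot-y)|$ has norm $O(Q)$ in $L^2_tL^\infty_x$ and $O(1)$ in $L^\infty_tL^2_x$. Therefore
\[
\norm{U_y\,\delta_yu}_{L^2_{t,x}}\lesssim|y|RQ+|y|^\gamma.
\]
As $|\delta_yb|\le U_y|\delta_yu|$, the formula \eqref{eq:diff} gives \eqref{eq:tail}.

\emph{Proof of \eqref{eq:Q}.} We also have $|\delta_yF(u)|\lesssim U_y^2|\delta_yu|$, so the same argument gives
\[
\norm{P_{>K}F(u)}_{L^1_tL^2_x}\lesssim(K^{-1}RQ+K^{-\gamma})Q\lesssim K^{-\gamma}RQ^2.
\]
On the other hand, $\norm{F(u)}_{L^1_tL^2_x}\le Q\norm{u}_{L^4_{t,x}}^2\lesssim R^{1/2}Q$. Taking a geometric mean, we find
\begin{equation}\label{eq:FK}
\norm{P_KF(u)}_{L^1_tL^2_x}\lesssim K^{-\gamma\theta}(R^{1/2}Q)^{1+\theta},\qquad K\ge1,\quad0\le\theta\le1.
\end{equation}
Now apply Lemma \ref{lem:long} to $w$. Since $\norm{w_K}_{L^\infty_tL^2_x}\lesssim R/K$, we obtain
\[
\norm{w_K}_{L^2_tL^\infty_x}^2\lesssim K^{-1}R^2+K^{-\gamma\theta}R\,(R^{1/2}Q)^{1+\theta}.
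\]
For $0<\theta<1$, take square roots and sum over $K$:
\[
Q\lesssim_\theta R+R^{\frac{3+\theta}4}Q^{\frac{1+\theta}2}.
\]
Thus $Q\lesssim_\theta R^{\frac{3+\theta}{2-2\theta}}$, which gives \eqref{eq:Q} when $\theta$ is small.

\emph{Proof of \eqref{eq:smooth}.} Apply Lemma \ref{lem:long} to $\nabla w$, and use \eqref{eq:FK} with $\theta=1$. For $M\ge2$,
\[
\norm{\jb{x}^{-1}\nabla w_M}_{L^2_{t,x}}^2\lesssim M^{-1}R\big(R+M^{1-\gamma}RQ^2\big)\lesssim M^{-\gamma}R^2Q^2.
\]
Take square roots and sum over $M>K$.
\end{proof}

The next lemma handles every term in which the derivative falls on $v$.

\begin{lem}[Main estimate]\label{lem:key}
Assume \eqref{eq:boot}. For $K\ge N$ and every $\mathbb C^3$-valued $z\in L^\infty_tL^2_x$,
\begin{align*}
\int_I\big|\jb{z,B(u)\nabla v_K}\big|\,dt\lesssim{}&K^{1-\gamma}R^{5/8}\norm{z}_{L^\infty_tL^2_x}^{3/4}\norm{\jb{x}^{-1}z_{>K/8}}_{L^2_{t,x}}^{1/4}\\
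&+\big(K^{-\gamma}RQ+K^{1-2\gamma}\big)\norm{z}_{L^\infty_tL^2_x}.
\end{align*}
\end{lem}

\begin{proof}
Split $z=z_{>K/8}+z_{\le K/8}$. By H\"older's inequality, the first part contributes at most a constant times
\[
\norm{\jb{x}^{-1/4}z_{>K/8}}_{L^8_tL^2_x}\,\norm{\jb{x}^{1/4}\nabla v_K}_{L^2_tL^\infty_x}\,\norm{u}_{L^{16/3}_tL^4_x}^2.
\]
The middle factor is $O(K^{1-\gamma})$ by \eqref{eq:v1}. For the other two, H\"older's inequality, \eqref{eq:basic} and \eqref{eq:L4} give
\begin{gather*}
\norm{\jb{x}^{-1/4}z_{>K/8}}_{L^8_tL^2_x}\lesssim\norm{\jb{x}^{-1}z_{>K/8}}_{L^2_{t,x}}^{1/4}\norm{z}_{L^\infty_tL^2_x}^{3/4},\\
\norm{u}_{L^{16/3}_tL^4_x}^2\le\norm{u}_{L^4_{t,x}}^{3/2}\norm{u}_{L^\infty_tL^4_x}^{1/2}\lesssim R^{5/8}.
\end{gather*}

For the second part, let $b\in\{|u|^2,u^2\}$ be one of the coefficients of $B(u)$. The functions $z_{\le K/8}$ and $b_{\le K/8}$ have spectrum in $|\xi|\le K/4$, while $\widehat{v_K}$ vanishes on $|\xi|\le K/2$. So only $b_{>K/8}$ contributes, and its contribution is at most a constant times
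\[
\norm{z}_{L^\infty_tL^2_x}\norm{\nabla v_K}_{L^2_tL^\infty_x}\norm{P_{>K/8}b}_{L^2_{t,x}}.
\]
Now use \eqref{eq:v1} and \eqref{eq:tail}.
\end{proof}

\subsection{Energy bound}

\begin{prop}\label{prop:energy}
There is $N=N(A,s)$ such that \eqref{eq:boot} holds for all $t\in\R$. Consequently,
\begin{equation}\label{eq:apriori}
\norm{w}_{L^\infty_tH^1_x(\R\times\R^3)}+\norm{u}_{L^2_tL^\infty_x(\R\times\R^3)}\le C(A,s).
\end{equation}
\end{prop}

\begin{proof}
Assume \eqref{eq:boot} on $I$. Since $\partial_tw=i(\Delta w-F(w))-ie$,
\[
\frac d{dt}E(w)=\jb{-\Delta w+F(w),\partial_tw}=\jb{i\nabla w,\nabla e}+\jb{iF(w),e}.
\]
Here $\nabla e=B(u)\nabla v+(B(u)-B(w))\nabla w$, and therefore
\[
\Big|\frac d{dt}E(w)\Big|\lesssim\sum_{K\ge N}\big|\jb{i\nabla w,B(u)\nabla v_K}\big|+\int|v|\big(|u|+|w|\big)\big(|\nabla w|^2+|u|^4+|w|^4\big)\,dx.
\]
By \eqref{eq:v1} and \eqref{eq:basic}, the time integral of the last term is $O(N^{-\gamma}QR^2)$. For the sum, use Lemma \ref{lem:key} with $z=i\nabla w$, together with \eqref{eq:smooth}:
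\[
\int_I\big|\jb{i\nabla w,B(u)\nabla v_K}\big|\,dt\lesssim K^{1-\frac98\gamma}R^{13/8}Q^{1/4}+K^{-\gamma}QR^2+K^{1-2\gamma}R.
\]
Since $\gamma>\frac9{10}$, we have $1-\frac98\gamma<-\frac1{80}$, and all three terms are summable over $K\ge N$. Inserting \eqref{eq:Q} and $R=N^{1-s}\le N$, we arrive at
\begin{align*}
\int_I\Big|\frac d{dt}E(w)\Big|\,dt&\lesssim N^{-\frac1{80}}R^{13/8}Q^{1/4}+N^{-\gamma}QR^2+R\\
&\lesssim\big(N^{-\frac1{80}+\ep}+N^{1-\frac52s+\ep}+N^{s-1}\big)R^2.
\end{align*}
Because $s>\frac25$, we can fix $\ep>0$ so that all three powers of $N$ are negative. For $N=N(A,s)$ large, it follows that $E(w)\le\frac32C_0R^2$ on $I$. By continuity, \eqref{eq:boot} holds on all of $\R$. Then \eqref{eq:apriori} follows from \eqref{eq:basic} and \eqref{eq:Q}, whose constants do not depend on $I$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:glob}}
Let $u^n$ be the smooth solution with datum $P_{\le n}u_0$. These data are bounded in $Y^s$, so Proposition \ref{prop:energy} applies to all of them with the same $N$, which is now fixed. Write
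\[
v=e^{it\Delta}P_{>N}u_0,\qquad v^n=P_{\le n}v,\qquad w^n=u^n-v^n.
\]
From here on, norms are taken over $\R\times\R^3$, and constants may depend on $N$ but not on $n$ or $K$.

\smallskip
\emph{Existence.} For two indices $n,n'$, Duhamel's formula gives
\begin{align*}
\norm{(u^n-u^{n'})(t)}_{L^2}\le{}&\norm{(u^n-u^{n'})(0)}_{L^2}\\
&+C\Big|\int_0^t\big(\norm{u^n}_{L^\infty}^2+\norm{u^{n'}}_{L^\infty}^2\big)\norm{u^n-u^{n'}}_{L^2}\,dt'\Big|.
\end{align*}
By \eqref{eq:apriori} and Gronwall's inequality, $u^n$ converges in $L^\infty_tL^2_x$ to some $u\in C(\R;L^2)$. By Fatou's lemma, $u$ and $w=u-v$ satisfy \eqref{eq:apriori}. Hence $F(u^n)\to F(u)$ in $L^1_tL^2_x$, and $u$ solves \eqref{eq:nls}. In addition,
\begin{equation}\label{eq:conv}
|u^n|^2\to|u|^2\ \text{ and }\ (u^n)^2\to u^2\ \text{ in }L^2_{t,x},\qquad\nabla w^n\rightharpoonup\nabla w\ \text{ weak-$*$ in }L^\infty_tL^2_x.
\end{equation}

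\smallskip
\emph{Continuity and scattering.} Let $\mathcal C$ be the Banach space of continuous maps from $[-\infty,\infty]$ to $L^2$, with the supremum norm. The operator $\Phi$ is bounded from $L^1_tL^2_x$ to $\mathcal C$. Since $e^{-it\Delta}u(t)-u_0=-i\Phi[F(u)](t)$ and $F(u)\in L^1_tL^2_x$, both continuity in $H^1$ and scattering will follow once we show that $\nabla\Phi[F(u)]\in\mathcal C$.

Apply Lemma \ref{lem:key} to $u^n$ and $z=e^{it\Delta}\varphi$, where $\norm{\varphi}_{L^2}=1$. By \eqref{eq:ls}, $\norm{\jb{x}^{-1}z_{>K/8}}_{L^2_{t,x}}\lesssim K^{-1/2}$. Duality gives
\begin{equation}\label{eq:Mtest}
\norm{\Phi[B(u^n)\nabla v^n_K]}_{\mathcal C}\lesssim K^{\frac78-\gamma}+K^{-\gamma}+K^{1-2\gamma}\lesssim K^{-\frac1{40}}.
\end{equation}
We now let $n\to\infty$ in the identity
\[
\nabla\Phi[F(u^n)]=\Phi[B(u^n)\nabla w^n]+\sum_{K\ge N}\Phi[B(u^n)\nabla v^n_K].
\]
For each $t$, the left side converges in $H^{-1}$. The first term on the right converges to $\Phi[B(u)\nabla w](t)$ when tested against a Schwartz function $\varphi$. This follows from \eqref{eq:conv}, because $e^{it\Delta}\varphi\in L^2_tL^\infty_x$. For $n\ge2K$ we have $\nabla v^n_K=\nabla v_K\in L^2_tL^\infty_x$, so by \eqref{eq:conv} each term of the series converges in $\mathcal C$. The bound \eqref{eq:Mtest} dominates the series. Therefore
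\[
\nabla\Phi[F(u)]=\Phi[B(u)\nabla w]+\sum_{K\ge N}\Phi[B(u)\nabla v_K],
\]
where the series converges in $\mathcal C$. The first term also lies in $\mathcal C$, since
\[
\norm{B(u)\nabla w}_{L^1_tL^2_x}\lesssim\norm{u}_{L^2_tL^\infty_x}^2\norm{\nabla w}_{L^\infty_tL^2_x}<\infty.
\]
Thus $\nabla\Phi[F(u)]\in\mathcal C$, and the scattering states are $u_\pm=-i\Phi[F(u)](\pm\infty)$.

\smallskip
\emph{Uniqueness.} Let $u$ and $\tilde u$ be two solutions in $e^{it\Delta}u_0+C(\R;H^1)$. On any bounded time interval, both are bounded in $L^4$ by some constant $C_1$. Suppose that they agree at an endpoint of a subinterval $J$. The dispersive estimate $\norm{e^{it\Delta}h}_{L^4}\lesssim|t|^{-3/4}\norm{h}_{L^{4/3}}$ gives
\[
\sup_{t\in J}\norm{u-\tilde u}_{L^4}\lesssim C_1^2|J|^{1/4}\sup_{t\in J}\norm{u-\tilde u}_{L^4}.
\]
So they agree on $J$ whenever $C_1^2|J|^{1/4}$ is small, and iteration gives $u=\tilde u$. This completes the proof of Proposition \ref{prop:glob}, and hence of Theorem \ref{thm:global}. \qed

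\end{document}
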